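\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mz}{m_{\mathfrak z}}
\newcommand{\mv}{m_{\mathfrak v}}
\newcommand{\bc}{\mathbf c}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\Sch}{\mathscr S^2(\mathcal S)_o}
\numberwithin{equation}{section}

\begin{document}

\title[The radial Schr\"odinger maximal function]{A short proof of the sharp local bounds for the radial Schr\"odinger maximal function on Damek--Ricci spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dewan and Ray determined all pairs $(q,\alpha)$ for which the Schr\"odinger maximal function on a Damek--Ricci space $\mathcal S$ satisfies
\[
\|S^*f\|_{L^q(B_R)}\le C_R\,\|f\|_{H^\alpha(\mathcal S)}
\]
for radial $f$. We give a short proof of their theorem, with all end-points, from the differential equation of the spherical functions, van der Corput's lemma and Young's convolution inequality. It requires no series expansion of the spherical functions and no Euclidean maximal theorem. As a by-product, we improve their global weak $L^2$ estimate for $\alpha>1/2$ to a strong one.
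\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Carleson \cite{C} asked how much Sobolev regularity makes a solution of the Schr\"odinger equation $i\partial_tu=\Delta u$ converge almost everywhere to its initial value as $t\to0$. On the line, the data in $H^\alpha$ all have this property exactly when $\alpha\ge1/4$ \cite{C,DK}. On $\R^n$ the critical index is $n/(2n+2)$ \cite{Bourgain,DGL,DZ}. For radial data, Prestini \cite{Prestini} showed that the one-dimensional answer persists in every dimension, and Sj\"olin \cite[Theorem 3]{Sjolin97} found all the local $L^q$ bounds for the associated maximal function.

This article concerns the radial problem on a Damek--Ricci space $\mathcal S$ of dimension $n$. For $f$ in the radial $L^2$-Schwartz space $\Sch$, and with the notation recalled in Section 2, put
\begin{align*}
S_tf(x)&=\int_0^\infty\varphi_\lambda(x)\,e^{it(\lambda^2+\rho^2)}\,\widehat f(\lambda)\,|\bc(\lambda)|^{-2}\,d\lambda,\\
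S^*f(x)&=\sup_{0<t<1/\rho^2}|S_tf(x)|,\\
\|f\|_{H^\alpha(\mathcal S)}^2&=\int_0^\infty(\lambda^2+\rho^2)^\alpha\,|\widehat f(\lambda)|^2\,|\bc(\lambda)|^{-2}\,d\lambda .
\end{align*}
Let $B_R$ be the geodesic ball of radius $R$ about the identity. The question is when
\begin{equation}\label{main}
\|S^*f\|_{L^q(B_R)}\le C_R\,\|f\|_{H^\alpha(\mathcal S)}\qquad\text{for all } f\in\Sch .
\end{equation}
Dewan \cite{Dewan} proved \eqref{main} for $(q,\alpha)=(1,1/4)$, and Dewan and Ray then gave the full answer.

\begin{theorem}[{\cite[Theorem 1.1]{DR}}]\label{theorem}
Let $R>0$ and $\alpha\ge0$. The set of $q\in[1,\infty]$ for which \eqref{main} holds is
\begin{enumerate}
\item[(i)] empty, when $\alpha<1/4$;
\item[(ii)] $[1,\,2n/(n-2\alpha)]$, when $1/4\le\alpha<n/2$;
\item[(iii)] $[1,\infty)$, when $\alpha=n/2$;
\item[(iv)] $[1,\infty]$, when $\alpha>n/2$.
\end{enumerate}
\end{theorem}

The proof in \cite{DR} cuts $B_R$ into a ball of fixed radius and an annulus. On the ball it reduces the problem to Sj\"olin's theorem, through the Bessel series for $\varphi_\lambda$ \cite{ST,A} and a correspondence of Schwartz spaces built from two Abel transforms. On the annulus it uses a second series for $\varphi_\lambda$ \cite{APV}, an oscillatory integral estimate from \cite{Dewan}, Riesz potentials and Pitt's inequality. Three counter-examples are then carried over from $\R^n$. Dewan's extension of the theorem to other dispersive equations \cite{Dewan2} uses the same decomposition, both series, the Euclidean results and Pitt's inequality.

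Our purpose is to give a direct proof that needs none of these tools. It rests on two observations.

First, one rough approximation of $\varphi_\lambda$ is enough on all of $B_R$. After normalization, $\varphi_\lambda(s)$ is a combination of $e^{\pm i\lambda s}$, up to an error bounded by a function of the product $\lambda s$ (Lemma \ref{waves}). This is read off from the differential equation.

Second, at the end-point $q=2n/(n-2\alpha)$ the resulting inequalities on the half-line are invariant under dilations. Both the error term and the $TT^*$ kernel of the main term are then dominated by convolution kernels on the multiplicative group $\R^+$. For $\alpha=1/4$, for instance, the latter kernel is $|x^{1/2}-x^{-1/2}|^{-1/2}$. It belongs to $L^{q/2}(dx/x)$ because $q=4n/(2n-1)<4$. So Young's inequality gives the end-point estimate, by the same argument for every $\alpha\in[1/4,n/2)$.

The same differential equation also controls $S^*f$ outside $B_R$.

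\begin{theorem}\label{global}
If $\alpha>1/2$, then $\|S^*f\|_{L^2(\mathcal S)}\le C\,\|f\|_{H^\alpha(\mathcal S)}$ for all $f\in\Sch$. For $1\le q<2$, the corresponding estimate in $L^q(\mathcal S)$ is false for every $\alpha$.
\end{theorem}

Dewan and Ray proved the $L^2$ bound and its failure for $q<2$ on $\mathbb H^3$, obtained an $L^{2,\infty}$ bound on $\mathcal S$, and asked whether the result on $\mathbb H^3$ extends to $\mathcal S$ \cite[Theorems 1.2 and 1.3]{DR}. For Theorem \ref{global} we quote a known maximal estimate on the line, which plays no part in the proof of Theorem \ref{theorem}.

Some remarks on the argument and its sources are in order.
\begin{enumerate}
\item We prove the positive assertions of Theorem \ref{theorem} with the supremum taken over all $t\in\R$.
\item The Liouville transformation and the integral equation in Lemma \ref{waves} are classical Sturm--Liouville tools. The series of \cite{APV} starts from the same transformed equation, and \cite{BG} contains finer eigenfunction asymptotics for general densities.
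\item Linearizing the supremum and estimating a kernel as in Lemma \ref{oscillatory} is the standard method in dimension one \cite{C,KR,Sjolin87}. On $\R^n$, the separation of the leading exponentials from an error term is used in \cite{Prestini,Sjolin97}. Treating homogeneous kernels by Young's inequality on $\R^+$ is also a known device; see \cite{DDD} for radial fractional integrals.
\item The test functions for $\alpha<1/4$ are the wave packets of \cite{DK}, in the radial form used in \cite{Sjolin97,DR}. We estimate them directly on $\mathcal S$.
\end{enumerate}

Section 2 lists the facts that we take for granted, and Section 3 proves the two lemmata just mentioned. Sections 4 and 5 prove the positive and the negative parts of Theorem \ref{theorem}. Section 6 proves Theorem \ref{global}.

We write $X\lesssim Y$ or $X=O(Y)$ for $|X|\le CY$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$. Constants may depend on $\mathcal S$, $R$, $\alpha$ and $q$. Throughout,
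\[
\R^+=(0,\infty),\qquad \nu=\frac{n-1}{2}.
\]

\section{Preliminaries}

\subsection{Analysis on the half-line:}
We reserve $\|\cdot\|_p$ for the norm of $L^p(\R^+,dx/x)$. Young's inequality on the multiplicative group $\R^+$ states that, for exponents in $[1,\infty]$,
\begin{equation}\label{young}
\left\|\int_0^\infty k(\cdot/r)\,g(r)\,\frac{dr}{r}\right\|_q\le\|k\|_{p_1}\|g\|_{p_2},\qquad 1+\frac1q=\frac1{p_1}+\frac1{p_2}.
\end{equation}
Since $r\mapsto1/r$ preserves $dr/r$, the kernel $k(s/r)$ may be replaced by $k(sr)$.

We use van der Corput's lemma in the following form \cite[Ch.~VIII, \S1.2]{Stein}. Let $\phi$ be a real polynomial of degree at most two, and let $w\ge0$ be smooth and decreasing on a compact interval $I$. If $j\in\{1,2\}$ and $|\phi^{(j)}|\ge\delta>0$ on $I$, then, with an absolute constant $C$,
\begin{equation}\label{vdc}
\left|\int_Ie^{i\phi(\lambda)}\,w(\lambda)\,d\lambda\right|\le C\,\delta^{-1/j}\max_Iw .
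\end{equation}

\subsection{Spherical Fourier analysis on $\mathcal S$:}
The facts below are standard; see \cite[\S\S1--2]{ADY} and, for the underlying Jacobi functions, \cite[\S2]{K}.

The space $\mathcal S$ is the extension by dilations of an $H$-type group, whose Lie algebra $\mathfrak v\oplus\mathfrak z$ has centre $\mathfrak z$. With $\mv=\dim\mathfrak v$ and $\mz=\dim\mathfrak z$, one has $n=\mv+\mz+1\ge2$ and $\rho=\mv/4+\mz/2$. We regard radial functions as functions of the distance $s$ to the identity. They are integrated against $A(s)\,ds$, where
\[
A(s)=\big(2\sinh(s/2)\big)^{n-1}\big(\cosh(s/2)\big)^{\mz}.
\]
Thus $A$ is increasing, $A(s)\asymp s^{n-1}$ on $(0,R)$, and $e^{-2\rho s}A(s)\to2^{-\mz}$ as $s\to\infty$.

For $\lambda>0$, the spherical function $\varphi_\lambda$ is the smooth solution on $[0,\infty)$ of
\begin{equation}\label{ode}
(A\varphi_\lambda')'=-(\lambda^2+\rho^2)A\varphi_\lambda,\qquad\varphi_\lambda(0)=1 .
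\end{equation}
It is real, and $|\varphi_\lambda|\le1$. The $\bc$-function records its behaviour at infinity: for each \emph{fixed} $\lambda>0$,
\begin{equation}\label{cdef}
e^{\rho s}\varphi_\lambda(s)=\bc(\lambda)e^{i\lambda s}+\overline{\bc(\lambda)}e^{-i\lambda s}+o(1),\qquad s\to\infty .
\end{equation}
No uniformity in $\lambda$ is assumed here. By the duplication formula, the usual expression for $\bc$ reads
\[
\bc(\lambda)=\frac{2^{2\rho-1}\,\Gamma(n/2)}{\sqrt\pi}\cdot
\frac{\Gamma(i\lambda)\,\Gamma(i\lambda+\frac12)}{\Gamma(i\lambda+\rho)\,\Gamma(i\lambda+\frac12+\frac{\mv}4)} .
\]
So $|\bc|^{-2}$ is smooth and positive on $\R^+$, and bounded on $(0,1]$. Since $\rho+\mv/4=\nu$, Stirling's formula gives a complex number $c_\infty\ne0$ with
\begin{equation}\label{stirling}
\lambda^\nu\bc(\lambda)=c_\infty+O(1/\lambda),\qquad|\bc(\lambda)|^{-2}\asymp\lambda^{n-1},\qquad\lambda\ge1 .
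\end{equation}

The space $\Sch$ consists of the smooth radial functions $f$ on $\mathcal S$ such that $(1+s)^je^{\rho s}f^{(l)}(s)$ is bounded for all integers $j,l\ge0$. The spherical transform $\widehat f(\lambda)=\int_0^\infty f\varphi_\lambda A\,ds$ maps it bijectively onto the even Schwartz functions on $\R$. In particular, every function in $C_c^\infty(\R^+)$ is the restriction to $\R^+$ of some $\widehat f$. By the inversion formula, $S_0f$ is a fixed positive multiple of $f$. By continuity in $t$, we have $S^*f\ge|S_0f|$.

\section{Two auxiliary lemmata}

The first lemma approximates $\varphi_\lambda$ on the whole of $B_R$. Set
\[
\omega(x)=\min\{x^\nu,x^{-1}\},\qquad x>0 .
\]

\begin{lemma}\label{waves}
There is $a\in\C\setminus\{0\}$ such that, for $\lambda\ge1$ and $0<s<R$,
\[
\lambda^\nu A(s)^{1/2}\varphi_\lambda(s)=\big(a\,e^{i\lambda s}+\overline a\,e^{-i\lambda s}\big)\mathbf 1_{\{\lambda s\ge1\}}+O\big(\omega(\lambda s)\big).
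\]
\end{lemma}

\begin{proof}
Take $a=2^{-\mz/2}c_\infty$. When $\lambda s\le n^2$ we have $\omega(\lambda s)\asymp(\lambda s)^\nu$. As $|\varphi_\lambda|\le1$, the left side and the main term are then both $O(\omega(\lambda s))$. So only the range $\lambda s\ge n^2$ needs an argument.

For any $\lambda>0$, consider the functions on $\R^+$ given by
\[
u(s)=A(s)^{1/2}\varphi_\lambda(s),\qquad
u_0(s)=2^{-\mz/2}\big(\bc(\lambda)e^{i\lambda s}+\overline{\bc(\lambda)}e^{-i\lambda s}\big).
\]
By \eqref{cdef}, $u$ is bounded and $u-u_0$ tends to zero at infinity. With $h=A'/(2A)=\frac{n-1}4\coth\frac s2+\frac{\mz}4\tanh\frac s2$, equation \eqref{ode} becomes $u''+\lambda^2u=Vu$, where
\begin{equation}\label{potential}
V=h'+h^2-\rho^2=\frac{(n-1)(n-3)}{16\sinh^2(s/2)}-\frac{\mz(\mz-2)}{16\cosh^2(s/2)} .
\end{equation}
In particular $|V(s)|\le n^2/(2s^2)$. It follows that
\begin{equation}\label{volterra}
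u(s)-u_0(s)=\int_s^\infty\frac{\sin\lambda(r-s)}{\lambda}\,V(r)\,u(r)\,dr,
\end{equation}
because the difference of the two sides solves $y''+\lambda^2y=0$ and tends to zero at infinity. Writing $m(s)=\sup_{r\ge s}|u(r)|$, we obtain
\[
\sup_{r\ge s}|u(r)-u_0(r)|\le\frac{n^2}{2\lambda s}\,m(s).
\]
If $\lambda s\ge n^2$, this gives $m(s)\le2|\bc(\lambda)|+m(s)/2$. Hence $m(s)\le4|\bc(\lambda)|$, and so $|u(s)-u_0(s)|\lesssim|\bc(\lambda)|/(\lambda s)$. For $\lambda\ge1$ and $s<R$, multiply by $\lambda^\nu$ and apply \eqref{stirling}, noting that $1/\lambda\le R/(\lambda s)$. This proves the lemma.
\end{proof}

The second lemma is a familiar one-dimensional estimate, which we prove for completeness.

\begin{lemma}\label{oscillatory}
Let $1/2\le\gamma<1$. Let $w$ be smooth and decreasing on a compact interval $I\subset\R^+$, with $0\le w(\lambda)\le\lambda^{-\gamma}$. Then, for all real $x\ne0$ and $\tau$,
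\[
\left|\int_Ie^{i(x\lambda+\tau\lambda^2)}\,w(\lambda)\,d\lambda\right|\le C_\gamma\,|x|^{\gamma-1},
\]
where $C_\gamma$ depends only on $\gamma$.
\end{lemma}

\begin{proof}
By rescaling $\lambda$ and taking complex conjugates, we may assume that $x=1$. The part of $I$ in $(0,1]$ contributes at most $1/(1-\gamma)$, so we may also assume that $I\subset[1,\infty)$. Let $J=\{\lambda\in I:|1+2\tau\lambda|\le1/2\}$. The set $I\setminus J$ consists of at most two intervals, and each contributes $O(1)$ by \eqref{vdc} with $j=1$. On the interval $J$ we have $4|\tau|\lambda\ge1$, and hence $w(\lambda)\le\lambda^{-1/2}\le2|\tau|^{1/2}$. So $J$ contributes $O(1)$ by \eqref{vdc} with $j=2$ and $\delta=2|\tau|$.
\end{proof}

\section{Boundedness of the maximal function}

\subsection{An estimate on the half-line}
The two terms in Lemma \ref{waves} lead to the following operators, defined for $F\in L^1(\R^+,d\lambda)$ and $s>0$:
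\begin{gather*}
U_t^\pm F(s)=\int_{1/s}^\infty e^{i(\pm\lambda s+t\lambda^2)}F(\lambda)\,d\lambda,\qquad
\cM F(s)=\sup_{t\in\R}|U_t^+F(s)|,\\
\cE F(s)=\int_0^\infty\omega(\lambda s)\,|F(\lambda)|\,d\lambda .
\end{gather*}
Complex conjugation shows that $\sup_{t\in\R}|U_t^-F|=\cM\overline F$.

\begin{lemma}\label{halfline}
If $1/4\le\alpha<n/2$ and $q=2n/(n-2\alpha)$, then
\[
\big\|s^{\frac12-\alpha}\cM F\big\|_q+\big\|s^{\frac12-\alpha}\cE F\big\|_q
\lesssim\left(\int_0^\infty\lambda^{2\alpha}|F(\lambda)|^2\,d\lambda\right)^{1/2}.
\]
\end{lemma}

\begin{proof}
Note that $2<q<\infty$. Put $g(\lambda)=\lambda^{\frac12+\alpha}F(\lambda)$, so that the right side is $\|g\|_2$. We have
\[
s^{\frac12-\alpha}\cE F(s)=\int_0^\infty k_0(\lambda s)\,|g(\lambda)|\,\frac{d\lambda}\lambda,
\qquad k_0(x)=\min\big\{x^{\frac n2-\alpha},\,x^{-\frac12-\alpha}\big\}.
\]
Since $\alpha<n/2$, the norm $\|k_0\|_p$ is finite for every $p\ge1$. So \eqref{young} gives the bound for $\cE$.

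We turn to $\cM$. As $U_t^+F(s)$ is continuous in $(s,t)$, the supremum may be taken over rational $t$. There is therefore a measurable function $t(s)$ with $\cM F(s)\le2|U_{t(s)}^+F(s)|$. For $L>1$ define
\[
T_Lg(s)=\mathbf 1_{(1/L,L)}(s)\int_{1/s}^Le^{i(\lambda s+t(s)\lambda^2)}\,(\lambda s)^{\frac12-\alpha}\,g(\lambda)\,\frac{d\lambda}\lambda .
\]
Then $T_Lg(s)\to s^{\frac12-\alpha}U_{t(s)}^+F(s)$ as $L\to\infty$. With $t(\cdot)$ held fixed, $T_L$ is a linear operator whose kernel is bounded and compactly supported in $\R^+\times\R^+$. By Fatou's lemma, it suffices to bound $\|T_L\|_{2\to q}$ independently of $L$ and $t(\cdot)$.

Take $\gamma=\min\{2\alpha,\,1-1/q\}$. Since $\alpha\ge1/4$ and $1-2/q=2\alpha/n<2\alpha$, we have
\begin{equation}\label{gamma}
\frac12\le\gamma<1,\qquad\gamma\le2\alpha,\qquad(1-\gamma)\,\frac q2<1 .
\end{equation}
For $s,r\in(1/L,L)$, the kernel of $T_LT_L^*$ with respect to $dr/r$ is
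\[
K(s,r)=(sr)^{\frac{1-\gamma}2}\int_{1/\min\{s,r\}}^Le^{i((s-r)\lambda+(t(s)-t(r))\lambda^2)}\,
\big(\lambda\sqrt{sr}\big)^{\gamma-2\alpha}\lambda^{-\gamma}\,d\lambda,
\]
and it vanishes elsewhere. The amplitude $(\lambda\sqrt{sr})^{\gamma-2\alpha}\lambda^{-\gamma}$ is decreasing, and it is at most $\lambda^{-\gamma}$ because $\lambda\sqrt{sr}\ge1$. Lemma \ref{oscillatory} gives, for $s\ne r$,
\[
|K(s,r)|\lesssim\left(\frac{\sqrt{sr}}{|s-r|}\right)^{1-\gamma}=k_1(s/r),
\qquad k_1(x)=\big|x^{1/2}-x^{-1/2}\big|^{\gamma-1}.
\]
The function $k_1$ decays like a power at $0$ and at $\infty$, and $k_1(x)\asymp|x-1|^{\gamma-1}$ near $1$. Thus $\|k_1\|_{q/2}<\infty$ by \eqref{gamma}. With $q'=q/(q-1)$, Young's inequality \eqref{young} yields
\[
\|T_L\|_{2\to q}^2=\|T_LT_L^*\|_{q'\to q}\lesssim\|k_1\|_{q/2}. \qedhere
\]
\end{proof}

\subsection{Proof of the sufficient conditions of Theorem \ref{theorem}:}
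For $f\in\Sch$, let
\begin{equation}\label{F}
F(\lambda)=\lambda^{-\nu}\,\widehat f(\lambda)\,|\bc(\lambda)|^{-2}\,\mathbf 1_{[1,\infty)}(\lambda).
\end{equation}
By \eqref{stirling}, $F$ is integrable and
\begin{equation}\label{norms}
\int_0^\infty\lambda^{2\alpha}|F|^2\,d\lambda
\asymp\int_1^\infty(\lambda^2+\rho^2)^\alpha\,|\widehat f\,|^2\,|\bc|^{-2}\,d\lambda
\le\|f\|_{H^\alpha(\mathcal S)}^2 .
\end{equation}
In the integral defining $S_tf$, use $|\varphi_\lambda|\le1$ for $\lambda<1$ and Lemma \ref{waves} for $\lambda\ge1$. Uniformly in $t\in\R$ and $0<s<R$, we get
\begin{equation}\label{reduction}
\begin{split}
S_tf(s)={}&\frac{e^{it\rho^2}}{A(s)^{1/2}}\Big(a\,U_t^+F(s)+\overline a\,U_t^-F(s)+O\big(\cE F(s)\big)\Big)\\
&+O\left(\int_0^1|\widehat f\,|\,|\bc|^{-2}\,d\lambda\right).
\end{split}
\end{equation}
The last term is $O(\|f\|_{H^\alpha(\mathcal S)})$ by the Cauchy--Schwarz inequality.

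Let $1/4\le\alpha<n/2$ and $q=2n/(n-2\alpha)$. On $(0,R)$ we have $A(s)^{-1/2}\asymp s^{-\nu}$ and $A(s)\,ds\asymp s^n\,ds/s$. Since $n/q-\nu=\frac12-\alpha$, it follows from \eqref{reduction}, Lemma \ref{halfline} and \eqref{norms} that
\begin{align*}
\Big\|\sup_{t\in\R}|S_tf|\Big\|_{L^q(B_R)}
&\lesssim\big\|s^{\frac12-\alpha}\big(\cM F+\cM\overline F+\cE F\big)\big\|_q+\|f\|_{H^\alpha(\mathcal S)}\\
&\lesssim\|f\|_{H^\alpha(\mathcal S)} .
\end{align*}
H\"older's inequality on $B_R$ gives all smaller $q$, which proves the positive part of (ii). That of (iii) follows, because $2n/(n-2\alpha)\to\infty$ as $\alpha\uparrow n/2$, and $\|f\|_{H^\alpha(\mathcal S)}\lesssim\|f\|_{H^{n/2}(\mathcal S)}$ for $\alpha<n/2$. For (iv), the bound $|\varphi_\lambda|\le1$ and the Cauchy--Schwarz inequality give
\[
|S_tf(s)|^2\le\|f\|_{H^\alpha(\mathcal S)}^2\int_0^\infty(\lambda^2+\rho^2)^{-\alpha}\,|\bc(\lambda)|^{-2}\,d\lambda,
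\]
and the integral is finite for $\alpha>n/2$ by \eqref{stirling}. \qed

\section{Sharpness at the end-points}

\begin{proof}[Proof of the necessary conditions of Theorem \ref{theorem}]
There are two cases.

\medskip\noindent
{\bf Case 1}: {\em For $\alpha<1/4$, the estimate \eqref{main} fails for $q=1$, and hence for every $q$.}

\medskip\noindent
Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$. For integers $N\ge2$, define $f_N\in\Sch$ by
\[
\widehat{f_N}(\lambda)=\lambda^\nu\,|\bc(\lambda)|^2\,F_N(\lambda),\qquad
F_N(\lambda)=\frac1N\,\chi\Big(\frac{\lambda-N^2}N\Big),\qquad\lambda>0 .
\]
Then $F_N$ is the function attached to $f_N$ in \eqref{F}. As $\widehat{f_N}$ vanishes on $(0,1)$, \eqref{norms} gives $\|f_N\|_{H^\alpha(\mathcal S)}^2\asymp N^{4\alpha-1}\to0$, and the last term of \eqref{reduction} is absent.

Fix $0<s<\min\{1,R\}$ and take $t=s/(2N^2)$. For large $N$ we have $t<1/\rho^2$ and $N^2>1/s$. The substitution $\lambda=N^2+N\xi$ then gives
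\begin{align*}
|U_t^-F_N(s)|&=\left|\int_0^1e^{is\xi^2/2}\,\chi(\xi)\,d\xi\right|\ge\cos\frac12>\frac12,\\
|U_t^+F_N(s)|&=\left|\int_0^1e^{2iNs\xi}\,e^{is\xi^2/2}\,\chi(\xi)\,d\xi\right|\longrightarrow0,
\end{align*}
the limit being the Riemann--Lebesgue lemma. Also $\cE F_N(s)\le1/(N^2s)\to0$. By \eqref{reduction},
\[
\liminf_{N\to\infty}S^*f_N(s)\ge\frac{|a|}{2}\,A(s)^{-1/2}.
\]
Fatou's lemma now shows that $\liminf_N\|S^*f_N\|_{L^1(B_R)}>0$, so \eqref{main} fails.

\medskip\noindent
{\bf Case 2}: {\em The estimate \eqref{main} forces $q\le2n/(n-2\alpha)$ when $\alpha<n/2$, and $q<\infty$ when $\alpha=n/2$.}

\medskip\noindent
Since $A$ is increasing and $|\varphi_\lambda|\le1$, integrating \eqref{ode} gives $|\varphi_\lambda'(s)|\le(\lambda^2+\rho^2)s$. Thus $\varphi_\lambda\ge1/2$ on $B_{1/(N+\rho)}$ for $0<\lambda\le N$. For large $N$, this ball lies in $B_R$ and has measure $\asymp N^{-n}$. Suppose that $\widehat f|_{\R^+}$ is a non-negative function in $C_c^\infty(1,N)$. Then \eqref{main} and $S^*f\ge|S_0f|$ imply
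\[
N^{-n/q}\int_1^N\widehat f(\lambda)\,|\bc(\lambda)|^{-2}\,d\lambda\lesssim\|f\|_{H^\alpha(\mathcal S)} .
\]
Let $\widehat f$ increase to $(\lambda^2+\rho^2)^{-\alpha}$ on $(1,N)$. The integral on the left and $\|f\|_{H^\alpha(\mathcal S)}^2$ both tend to $\int_1^N(\lambda^2+\rho^2)^{-\alpha}|\bc|^{-2}\,d\lambda$. By \eqref{stirling}, we conclude that
\[
\int_1^N\lambda^{n-1-2\alpha}\,d\lambda\lesssim N^{2n/q}\qquad\text{for all large }N .
\]
If $\alpha<n/2$, this requires $n-2\alpha\le2n/q$. If $\alpha=n/2$, the left side is $\log N$, so $q<\infty$. The proof of Theorem \ref{theorem} is complete.
\end{proof}

\section{Global estimates}

Here we use the following one-dimensional result \cite{KPV,Sjolin94}: for $\alpha>1/2$ and $0<T<\infty$,
\begin{equation}\label{line}
\int_\R\,\sup_{0<t<T}\left|\int_\R e^{i(\lambda s+t\lambda^2)}G(\lambda)\,d\lambda\right|^2ds
\le C_{\alpha,T}\int_\R(1+\lambda^2)^\alpha|G(\lambda)|^2\,d\lambda .
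\end{equation}

\begin{proof}[Proof of Theorem \ref{global}]
The identity \eqref{volterra} holds for every $\lambda>0$. Estimate its right side using $|\sin\lambda(r-s)|\le\lambda(r-s)$ and the bound $|V(r)|\lesssim e^{-r}$ for $r\ge1$, which follows from \eqref{potential}. This gives
\[
\sup_{r\ge s}|u(r)-u_0(r)|\le Ce^{-s}m(s),\qquad s\ge1,
\]
with $C$ depending only on $\mathcal S$. Fix $R\ge1$ with $Ce^{-R}\le1/2$. As in Lemma \ref{waves}, we get $m(s)\le4|\bc(\lambda)|$ for $s\ge R$. Hence $|u(s)-u_0(s)|\lesssim|\bc(\lambda)|e^{-s}$ for all $s\ge R$ and $\lambda>0$.

Put $G=\bc\,\widehat f\,|\bc|^{-2}$ on $\R\setminus\{0\}$, where $\bc(-\lambda)=\overline{\bc(\lambda)}$. For $s\ge R$ we obtain
\[
A(s)^{1/2}S^*f(s)\lesssim\sup_{0<t<1/\rho^2}\left|\int_\R e^{i(\lambda s+t\lambda^2)}G(\lambda)\,d\lambda\right|+e^{-s}\int_\R|G|\,d\lambda .
\]
Now $\int_\R(1+\lambda^2)^\alpha|G|^2\,d\lambda\asymp\|f\|_{H^\alpha(\mathcal S)}^2$. For $\alpha>1/2$, the Cauchy--Schwarz inequality then gives $\int_\R|G|\,d\lambda\lesssim\|f\|_{H^\alpha(\mathcal S)}$. So \eqref{line} proves the $L^2$ bound outside $B_R$, and Theorem \ref{theorem} proves it on $B_R$.

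Finally, if $1\le q<2$, then $f(s)=(\cosh s)^{-2\rho/q}$ belongs to $\Sch$ but not to $L^q(\mathcal S)$. Since $S^*f\ge|S_0f|\asymp f$, the function $S^*f$ is not in $L^q(\mathcal S)$ either.
\end{proof}

\end{document}
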